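\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{exc}{Example~\ref{ex:hyp} {\normalfont (continued)}}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{{\rm d}}
\newcommand{\tr}{{}^t\!}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
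\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title{Unitarization of the Radon Transform between Dual Pairs\\ without Irreducibility or Closability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=G/K$ and $\Xi=G/H$ be homogeneous spaces of a locally compact group. Alberti, Bartolucci, De Mari and De Vito unitarized the Radon transform from $X$ to $\Xi$ when it is closable and $L^2(X)$ is irreducible. We replace both hypotheses by one necessary and sufficient condition, and we decide it geometrically for two classes of spaces. The first is $X=\R^d$ with $G=\R^d\rtimes K$. The second consists of Euclidean spaces, noncompact symmetric spaces of rank one and homogeneous trees, under their isometry groups. In particular, in rank one and for every non-discrete unimodular $H$, the transform is unitarizable if and only if $\Xi$ is not compact, although it need not be closable. We also obtain inversion formulae for reducible representations.
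\end{abstract}

\section{Introduction}

Helgason's theory of dual pairs \cite{helgason99} attaches a Radon transform $\cR$ to two homogeneous spaces $X=G/K$ and $\Xi=G/H$. The $H$-orbit $\hat\xi_0$ of the origin of $X$ is moved around by $G$, and $\cR f$ records the integrals of $f$ over the resulting sets. The unitarization problem asks for a positive operator $\cI$ such that $\cI\cR$ extends to an isometry intertwining the quasi-regular representations $\pi$ on $L^2(X)$ and $\hat\pi$ on $L^2(\Xi)$. Its model is the Plancherel formula for the hyperplane transform \cite[Chapter~I, Theorem~4.1]{helgason99}.

Alberti, Bartolucci, De Mari and De Vito \cite{abdd18} solved the problem for $G=\R^d\rtimes K$, assuming that $\pi$ is irreducible and $\cR$ is closable, and asked whether irreducibility can be relaxed. The published version \cite{abdd19}, see also \cite{abdd20}, treats all locally compact groups. It assumes that $\pi$ and $\hat\pi$ are irreducible and that $\dom\cR^*\neq\{0\}$, which again forces $\cR$ to be closable. Reducible representations have since been handled for particular transforms, through explicit slice theorems: Bartolucci, De Mari and Monti treat horocycles on homogeneous trees \cite{bdm-trees} and, following Helgason \cite{helgason94}, on symmetric spaces \cite{bdm-sym}.

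In this paper we remove both hypotheses. The starting point is that closability is needed for the \emph{inverse} of $\cR$, and not for $\cR$. Theorem~\ref{thm:general} shows that, for any $G$, a unitarization exists exactly when
\begin{equation}\label{eq:crit}
f_n\to f\ \text{ in }L^2(X),\quad \cR f_n\to0\ \text{ in }L^2(\Xi)\qquad\Longrightarrow\qquad f=0.
\end{equation}
This contains the unitarization theorems of \cite{abdd18,abdd19}, and its proof is short. The real work is to decide \eqref{eq:crit} when Schur's lemma is not available. We do so in two settings.

The first is that of \cite{abdd18}, with an arbitrary closed $K\subseteq{\rm GL}(d,\R)$. Theorem~\ref{thm:affine} turns \eqref{eq:crit} into a property of one explicit measure. When $\hat\xi_0$, taken modulo its translation symmetries, lies in a convex set without lines, the condition becomes geometric: certain affine subspaces, moved by $K$, must cover almost all frequencies. This class contains all the examples of \cite{abdd18}, as well as cones, paraboloids and convex sheets of hyperboloids. We also give a criterion for the isometry to be onto.

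The second setting is that of two-point homogeneous spaces under their isometry groups, where $\pi$ is never irreducible. Theorem~\ref{thm:twopoint} states that
\[
\cR\text{ is unitarizable}\quad\Longleftrightarrow\quad\Xi\text{ is not compact}
\]
for every $H$ if $X$ is Euclidean, and for every non-discrete or geometrically finite $H$ if $X$ is a noncompact symmetric space of rank one. In rank one and on homogeneous trees, $\cR$ is unitarizable for any $H$ whose limit set is not the whole boundary. The proof needs no slice theorem and no Plancherel formula for $\Xi$. It covers a classical transform which is not closable, the totally geodesic hyperplane transform on $\mathbb H^n$ for $n\geq4$. We do not decide \eqref{eq:crit} in higher rank, nor for geometrically infinite discrete groups with full limit set.

Finally, Theorem~\ref{thm:inversion} inverts every unitarizable transform. It also extends the wavelet inversion formula of \cite{abdd18} to reducible representations, with no domain condition on the given wavelets.

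Several ideas are borrowed. The use of the polar decomposition of a semi-invariant operator comes from \cite{dumo76,abdd18}. The closure of the graph of a non-closable operator is a standard tool in the theory of linear relations \cite{hsss}. For lines, the covering condition in Theorem~\ref{thm:affine} is Orlov's condition in tomography \cite{orlov}. Waves supported in horoballs were used by Lax and Phillips \cite{lp} to produce continuous spectrum on hyperbolic manifolds. What we need in addition is that almost all of this spectrum is seen from one prescribed point. For this we use boundary uniqueness for Cauchy transforms, in the spirit of Jak\v si\'c and Last \cite{jl}.

\medskip
The data throughout are a locally compact second countable group $G$, two closed subgroups $K$ and $H$, and the spaces $X=G/K$ and $\Xi=G/H$, with origins $x_0,\xi_0$ and actions $g[x]$, $g.\xi$. We keep only the assumptions that serve to define the objects involved:
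\begin{enumerate}[label=(A\arabic*)]
\item $X$ and $\Xi$ carry relatively invariant Radon measures $\D x$ and $\D\xi$, with characters $\alpha$ and $\beta$;
\item\label{A2} $\hat\xi_0=H[x_0]$ carries a nonzero $\sigma$-finite relatively $H$-invariant measure $m_0$, whose character is the restriction of a given positive character $\gamma$ of $G$;
\item $\cA$ is a nonzero $\pi$-invariant subspace of $L^2(X)$ such that, for $f\in\cA$, the integral \eqref{eq:radon} below converges absolutely almost everywhere and $\cR f\in L^2(\Xi)$.
\end{enumerate}
Helgason's transversality condition is never used.

\section{Preliminaries}

\subsection{Notation}
The Fourier transform is $\cF f(\omega)=\int f(x)e^{-2\pi i\omega\cdot x}\D x$, and $\cS(\R^d)$ is the Schwartz space. For a closed subgroup $L$ of $\R^d$ we put $L^\perp=\{\eta:\eta\cdot L\subseteq\Z\}$. A measure $\mu$ is relatively invariant with character $\alpha$ if $\mu(g[E])=\alpha(g)\mu(E)$. A set is conull if its complement has measure zero. We write $\D g$ for a left Haar measure on $G$.

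We use two classical facts of function theory \cite{koosis}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The Cauchy transform $\zeta\mapsto\int(s-\zeta)^{-1}\D\mu(s)$ of a finite complex measure on $\R$ determines $\mu$. At almost every real point it has finite nontangential limits from above and from below, and their difference is $2\pi i$ times the density of the absolutely continuous part of $\mu$.
\item\label{C2} (Luzin--Privalov.) A holomorphic function on a half-plane with nontangential limit $0$ on a set of positive measure vanishes identically.
\end{enumerate}

\subsection{The representations}
The quasi-regular representations are
\[
\pi(g)f(x)=\alpha(g)^{-1/2}f(g^{-1}[x]),\qquad\hat\pi(g)F(\xi)=\beta(g)^{-1/2}F(g^{-1}.\xi).
\]
We put $\chi=\alpha^{1/2}\beta^{-1/2}\gamma^{-1}$. Following \cite{dumo76}, an operator $\cI$ in $L^2(\Xi)$ is semi-invariant with weight $\chi^{-1}$ if $\hat\pi(g)\cI\hat\pi(g)^{-1}=\chi(g)^{-1}\cI$ for all $g\in G$.

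\subsection{The Radon transform}
By \ref{A2}, the right-hand side of
\begin{equation}\label{eq:radon}
\cR f(g.\xi_0)=\gamma(g)\int_{\hat\xi_0}f(g[x])\,\D m_0(x)
\end{equation}
depends only on $gH$. This includes the transform of \cite{abdd18,abdd19}. There one has a section $\sigma\colon\Xi\to G$, with $\sigma(\xi_0)=e$, such that $\gamma(\sigma(\xi)^{-1}g\sigma(g^{-1}.\xi))$ is a character of $g$ independent of $\xi$. That character extends $\gamma|_H$ and equals $1$ on $\sigma(\Xi)$, so the two definitions agree.

Let $\cH$ be the closure of $\cA$ and $\cK$ the closure of $\ran\cR=\cR\cA$. We regard $\cR$ as a densely defined operator from $\cH$ to $L^2(\Xi)$. We call $\cR$ \emph{unitarizable} if there is a positive self-adjoint operator $\cI$, semi-invariant with weight $\chi^{-1}$, such that $\ran\cR\subseteq\dom\cI$ and $\cI\cR$ extends to an isometry $\cQ\colon\cH\to L^2(\Xi)$ with $\cQ\pi(g)=\hat\pi(g)\cQ$ for all $g\in G$.

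\begin{ex}\label{ex:hyp}
Let $X=\mathbb H^n$ be real hyperbolic space, $G={\rm SO}_0(n,1)$, and $H$ the stabilizer of a totally geodesic hyperplane through $x_0$. All the characters are trivial, and $\cR$ is the totally geodesic hyperplane transform. It maps $\cA=C_c(X)$ into $C_c(\Xi)$. The representation $\pi$ is reducible, since it commutes with the Laplacian.
\end{ex}

\section{The Unitarization Theorem}

\subsection{The general criterion}
Let $\Gamma\subseteq\cH\oplus\cK$ be the closure of the graph of $\cR$, and put
\[
\cN=\{f:(f,0)\in\Gamma\},\qquad\cM=\{F:(0,F)\in\Gamma\}.
\]
Thus \eqref{eq:crit} means $\cN=\{0\}$, while $\cR$ is closable if and only if $\cM=\{0\}$.

\begin{lem}\label{lem:graph}
If $(f,F)\in\Gamma$ and $g\in G$, then $(\chi(g)\pi(g)f,\hat\pi(g)F)\in\Gamma$. In particular $\cN$, $\cM$ and $\cK$ are closed invariant subspaces.
\end{lem}
\begin{proof}
By \eqref{eq:radon}, the transform of $f(g^{-1}[\cdot])$ is $\gamma(g)\cR f(g^{-1}.\,\cdot)$. Hence $\chi(g)\cR\pi(g)=\hat\pi(g)\cR$ on $\cA$, as in \cite{abdd18}. Now pass to the closure.
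\end{proof}

\begin{teo}\label{thm:general}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\cN=\{0\}$;
\item $\ran\cR^*$ is dense in $\cH$;
\item some closable operator $\cJ\colon\ran\cR\to L^2(\Xi)$ satisfies $\|\cJ\cR f\|=\|f\|$ for all $f\in\cA$;
\item $\cR$ is unitarizable.
\end{enumerate}
In this case there is exactly one choice of $\cI$ which vanishes on $\cK^\perp$ and has $\ran\cR+\cK^\perp$ as a core. For this choice $\ran\cQ=\cK\ominus\cM$, so $\cQ$ is unitary if and only if $\cR$ is closable and has dense range.
\end{teo}

From now on $\cI$ and $\cQ$ refer to this choice.

\begin{proof}
The orthogonal complement of $\Gamma$ in $\cH\oplus L^2(\Xi)$ is $\{(\cR^*F,-F):F\in\dom\cR^*\}$. Hence $\cN=\cH\ominus\ran\cR^*$, and (a) is equivalent to (b). Clearly (d) implies (c). Assume (c), and let $f_n\to f$ and $\cR f_n\to0$. The sequence $\cJ\cR f_n$ is Cauchy, so it tends to $0$ by closability. Thus $f=0$, which is (a).

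Assume (a). Setting $SF=f$ for $(f,F)\in\Gamma$, and $S=0$ on $\cK^\perp$, we get a closed densely defined operator from $L^2(\Xi)$ to $\cH$. It has dense range, kernel $\cM\oplus\cK^\perp$ and core $\ran\cR+\cK^\perp$. Let $S=V\cI$ be its polar decomposition. Then $\cQ=V^*$ is an isometry of $\cH$ onto $(\ker S)^\perp=\cK\ominus\cM$, and
\[
\cI\cR f=V^*S\cR f=\cQ f,\qquad f\in\cA.
\]
Lemma~\ref{lem:graph} gives $\pi(g)^{-1}S\hat\pi(g)=\chi(g)S$. By uniqueness of the polar decomposition, $\hat\pi(g)^{-1}\cI\hat\pi(g)=\chi(g)\cI$ and $\pi(g)^{-1}V\hat\pi(g)=V$. This proves (d). Finally, the normalization prescribes the closed form $\|\cI F\|^2$ on a core, and this form determines $\cI$.
\end{proof}

\begin{oss}\label{rem:old}
Let $\pi$ be irreducible and $\cR\ne0$. By Lemma~\ref{lem:graph}, condition (b) holds as soon as $\cR^*\neq0$. This is the case if $\cR$ is closable, as in \cite{abdd18}, and then the proof gives $\cI\overline\cR f=\cQ f$ on $\dom\overline\cR$. It is also the case if $\hat\pi$ is irreducible and $\dom\cR^*\ne\{0\}$, as in \cite{abdd19}. Then the invariant subspaces $\dom\cR^*$ and $\ran\cR$ are dense, so $\cQ$ is unitary.
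\end{oss}

\subsection{Semidirect products}
Let $G=\R^d\rtimes K$, with $K$ any closed subgroup of ${\rm GL}(d,\R)$, act on $X=\R^d$ by $(b,k)[x]=b+kx$, and let $x_0=0$. Let $L=H\cap\R^d$ be the group of translations in $H$, $W$ its linear span, and $K_0$ the image of $H$ in $K$. The group $K_0$ preserves $L$. We consider the conditions
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\beta$ and $\gamma$ are trivial on translations, and $m_0$ is a tempered measure on $\R^d$;
\item\label{B2} $K_0$ is closed;
\item\label{B3} the closed convex hull of the image of $\hat\xi_0$ in $\R^d/W$ contains no line.
\end{enumerate}

\begin{lem}
Condition \ref{B3} implies \ref{B2}.
\end{lem}
\begin{proof}
Let $C$ be the convex hull in \ref{B3}. It is $H$-invariant, so its recession cone $C_\infty$ is invariant under the closure of $K_0$. Let $(b_n,k_n)\in H$ with $k_n\to k$. Since $W/L$ is compact, after multiplying by elements of $L$ we may assume that the components of $b_n$ along $W$ are bounded. The images in $\R^d/W$ of $b_n$ and of $-k_n^{-1}b_n=(b_n,k_n)^{-1}[0]$ lie in $C$. If $(b_n)$ were unbounded, a limiting direction $v\ne0$ would satisfy $v\in C_\infty$ and $-k^{-1}v\in C_\infty$. Then $\pm v\in C_\infty$, and $C$ would contain a line. So $(b_n)$ has a limit point $b$, and $(b,k)\in H$.
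\end{proof}

In the rest of this subsection we assume \ref{B1} and \ref{B2}. We take the largest Schwartz domain, supposed to be nonzero, and its set of frequencies:
\[
\cA=\{f\in\cS(\R^d):\cR f\in L^2(\Xi)\},\qquad U=\bigcup_{f\in\cA}\{\omega:\cF f(\omega)\neq0\}.
\]
The set $U$ is open and $\tr K$-invariant. Since $\cR$ commutes with translations, $\cA$ is stable under convolution with Schwartz functions. A partition of unity then gives $C_c^\infty(U)\subseteq\cF\cA$, so $\cF\cH=L^2(U)$.

Let $D\subseteq K$ be a Borel set of representatives for $K/K_0$. The map $(k,b)\mapsto(kb,k).\xi_0$ is a Borel isomorphism of $D\times\R^d/L$ onto $\Xi$. Translations preserve $\D\xi$ and act by translations, transitively, on each fibre $\{k\}\times\R^d/L$. Hence $\D\xi=\D\kappa(k)\D b$, where $\D b$ is a Haar measure and $\kappa$ belongs to the quasi-invariant class of $D\simeq K/K_0$. The Fourier transform in $b$ is therefore a unitary map
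\[
\cF_b\colon L^2(\Xi)\to L^2(D\times L^\perp,\D\kappa\,\D\eta).
\]
Being $L$-invariant, $m_0$ is the lift of a tempered measure $m$ on $\R^d/L$. Let $\hat m(\eta)=\int e^{2\pi i\eta\cdot x}\D m(x)$, a distribution on $L^\perp$, and let $\Sigma$ be its support. For $k\in K_0$ the image of $m_0$ under $k$ is a multiple of a translate of $m_0$, so $\Sigma$ is $\tr K_0$-invariant. Put
\[
\Phi\colon K\times L^\perp\to\R^d,\qquad\Phi(k,\eta)=\tr k^{-1}\eta.
\]

\begin{lem}\label{lem:slice}
On $U\cap L^\perp$ the distribution $\hat m$ is a locally square-integrable function. Put $a(k,\eta)=\gamma(k)|\det k|^{-1}\hat m(\eta)$ for $\eta\in U$, and $a(k,\eta)=0$ otherwise. Then
\[
\cF_b\cR f=a\cdot(\cF f\circ\Phi),\qquad f\in\cA.
\]
\end{lem}
\begin{proof}
We have $\cR f(k,b)=\gamma(k)\int f(k(b+x))\,\D m_0(x)$. For fixed $k$, its distributional Fourier transform in $b$ is $\gamma(k)|\det k|^{-1}u_k\hat m$, where $u_k=\cF f(\Phi(k,\cdot))$. Thus $u_k\hat m\in L^2(L^\perp)$ for almost every $k$. Countably many $f\in\cA$ suffice in the union defining $U$. Choosing one $k$ that is good for all of them, we obtain the first claim.

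It remains to see that the function $u_k\hat m$ vanishes almost everywhere on $L^\perp\setminus U$. The smooth function $u_k$ is zero on this set, hence vanishes to infinite order at its density points. Since $\hat m$ has finite order, the pairing of $u_k\hat m$ with a smooth approximate identity centred at such a point tends to $0$. Lebesgue's differentiation theorem concludes the proof.
\end{proof}

Let $\nu$ be the image of $|a|^2\D\kappa\,\D\eta$ under $\Phi$. It is a measure on $U$, and
\begin{equation}\label{eq:nu}
\|\cR f\|^2=\int_U|\cF f|^2\,\D\nu,\qquad f\in\cA.
\end{equation}
In particular $\nu$ is finite on compact subsets of $U$. To control the zeros of $a$ we need a local form of the F.~and M.~Riesz uniqueness theorem.

\begin{lem}\label{lem:riesz}
Let $\mu\neq0$ be a complex Radon measure on $\R^n$, with $|\mu|$ tempered, supported in a closed convex set without lines. If $\cF\mu$ is locally square-integrable on an open set, then $\cF\mu\ne0$ almost everywhere on that set.
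\end{lem}
\begin{proof}
After an affine change of variables, $\mu$ is supported in $\{(x_1,x'):x_1\geq|x'|\}$. Suppose that $\cF\mu$ is square-integrable on a box $J\times J'$ and vanishes on a subset of positive measure of it. We show that $\mu=0$.

Let $n=1$. Then $\cF\mu$ is the distributional boundary value of $F(z)=\int e^{-2\pi izx}\D\mu(x)$, which is holomorphic in the lower half-plane. Let $C$ be the Cauchy transform of $1_J\cF\mu$, normalized so that $C(\cdot-i0)-C(\cdot+i0)=\cF\mu$ on $J$. The function equal to $C$ above the real axis and to $C-F$ below it has equal distributional boundary values on $J$. It therefore extends holomorphically across $J$ \cite[\S3.1]{hormander}. By \ref{C1}, $F$ has nontangential limit $\cF\mu$ almost everywhere on $J$. By \ref{C2}, $F=0$ and so $\mu=0$.

For $n>1$, let $\mu_{\omega'}$ be the image of $e^{-2\pi i\omega'\cdot x'}\mu$ under $x\mapsto x_1$, a tempered measure on $[0,\infty)$. Testing against product functions shows that $\cF\mu_{\omega'}=\cF\mu(\cdot,\omega')$ on $J$ for almost every $\omega'\in J'$. By the case $n=1$, $\mu_{\omega'}=0$ for $\omega'$ in a set of positive measure. For $\varphi\in C_c(\R)$, the function $\omega'\mapsto\int\varphi\,\D\mu_{\omega'}$ is the Fourier transform of a compactly supported measure. It is analytic, so it vanishes identically. Hence $\mu=0$.
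\end{proof}

\begin{teo}\label{thm:affine}
Assume \ref{B1} and \ref{B2}, and let $\mathfrak k$ be the Lie algebra of $K$.
\begin{enumerate}[label=(\roman*)]
\item $\cR$ is unitarizable if and only if $\D\omega\ll\nu$ on $U$, and it is closable if and only if $\nu\ll\D\omega$. In the first case
\[
\cF_b\cQ f=a\cdot\bigl((w^{-1/2}\cF f)\circ\Phi\bigr),
\]
where $w$ is the density of the absolutely continuous part of $\nu$, and $w^{-1/2}$ is set to $0$ on a Lebesgue null set carrying the singular part.
\item If \ref{B3} holds, then $\Sigma$ is a union of connected components of $L^\perp$, including $W^\perp$, and $\cR$ is unitarizable if and only if almost every point of $U$ lies in $\tr K\Sigma$.
\item Let $L$ be connected. If
\begin{equation}\label{eq:rank}
\tr\,\mathfrak k\,\eta+L^\perp=\R^d\quad\text{for some }\eta\in L^\perp,
\end{equation}
then $\cR$ is closable. Otherwise $\cR$ is not unitarizable.
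\item Let $L$ be connected, let \ref{B3} hold, and let $\cR$ be unitarizable with $\cH=L^2(\R^d)$. Then $\cQ$ is unitary if and only if $\Phi$ is injective on a conull subset of $D\times L^\perp$.
\end{enumerate}
\end{teo}

For connected $L$, part (ii) gives $\Sigma=L^\perp$, so its condition involves only $U$, $K$ and $L$. It always holds if $L=\{0\}$. Part (iii) adds information even when $\pi$ is irreducible: by Remark~\ref{rem:old}, a nonzero $\cR$ is then unitarizable exactly when the rank condition \eqref{eq:rank} holds.

\begin{proof}
(i) The space $\cF\cA$ contains $C_c^\infty(U)$, so it is dense in $L^2(U,\D\omega+\nu)$ and in $L^2(U,\nu)$. Identify $\cH$ with $L^2(U,\D\omega)$ by $\cF$, and $L^2(U,\nu)$ with $\cK$ by $u\mapsto\cF_b^{-1}(a\cdot(u\circ\Phi))$. By Lemma~\ref{lem:slice} and \eqref{eq:nu},
\[
\Gamma=\{(u,u):u\in L^2(U,\D\omega+\nu)\}.
\]
Thus $\cN=\{0\}$ means $\D\omega\ll\nu$, and $\cM=\{0\}$ means $\nu\ll\D\omega$. In the first case the operator $S$ in the proof of Theorem~\ref{thm:general} satisfies $\|Su\|^2=\int|w^{-1/2}u|^2\D\nu$, and its domain in $\cK$ is the set where this is finite. So $\cI$ acts on $\cK$ as multiplication by $w^{-1/2}$.

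(ii) We have $\R^d/L=(W/L)\times W^\perp$, and the components of $L^\perp$ are countably many translates of $W^\perp$. On each of them, $\hat m$ is the inverse Fourier transform of a measure on $W^\perp$, namely a Fourier coefficient of $m$ along the torus $W/L$. By \ref{B3} and Lemma~\ref{lem:riesz}, either this measure is zero, or the component lies in $\Sigma$ and $\hat m\neq0$ almost everywhere on its intersection with $U$. The zeroth coefficient is a nonzero positive measure, so $W^\perp\subseteq\Sigma$.

Since $\nu$ is carried by $\tr K\Sigma$, the condition is necessary by (i). Conversely, assume it, and let $Z\subseteq U$ be a Borel set of positive Lebesgue measure. By Sard's theorem, almost every point of $Z$ is the image of a regular point of $\Phi\colon K\times\Sigma\to\R^d$. The regular points are covered by countably many charts in which $\Phi$ is a projection. Hence $\Phi^{-1}(Z)$ has positive measure in $K\times\Sigma$. By Fubini's theorem the set
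\[
\{k\in K:\ \tr kZ\cap\Sigma\text{ has positive measure in }L^\perp\}
\]
has positive Haar measure. It is right $K_0$-invariant, so it meets $D$ in a set of positive $\kappa$-measure. As $\tr kZ\subseteq U$ and $\hat m\ne0$ almost everywhere on $U\cap\Sigma$, we get $\nu(Z)>0$. Now apply (i).

(iii) The differential of $\Phi$ at $(k,\eta)$ has image $\tr k^{-1}(\tr\,\mathfrak k\,\eta+L^\perp)$. If \eqref{eq:rank} fails, then $\tr KL^\perp$ is null by Sard's theorem, and (i) applies. If \eqref{eq:rank} holds for one $\eta$, it holds for almost every $\eta$, because it says that some minor, polynomial in $\eta$, is nonzero. Then preimages of null sets are null in $K\times L^\perp$. By right $K_0$-invariance, as in (ii), they are also null in $D\times L^\perp$. Hence $\nu\ll\D\omega$.

(iv) By (iii) and its proof, $\cR$ is closable and $\Phi^{-1}(U)$ is conull in $D\times L^\perp$. By the proof of (ii), $a\neq0$ almost everywhere. Thus $\cF_b\ran\cQ=\cF_b\cK$ consists of all square-integrable functions of the form $a\cdot(u\circ\Phi)$. This is the whole space exactly when every Borel function on $D\times L^\perp$ agrees almost everywhere with a Borel function of $\Phi$. On a standard Borel space, this means that $\Phi$ is injective on a conull set.
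\end{proof}

\subsection{Two-point homogeneous spaces}\label{sec:two}
We now take for $X$ and $G$ one of the following:
\begin{itemize}
\item[(E)] $X=\R^d$ with $d\ge2$, and $G=\R^d\rtimes{\rm SO}(d)$;
\item[(S)] a rank one symmetric space of noncompact type, and the identity component of its isometry group;
\item[(T)] the vertex set of the homogeneous tree of degree $q+1\geq3$, and its automorphism group.
\end{itemize}
As in Helgason's theory, all measures are invariant. Thus $H$ is any closed unimodular subgroup, and we normalize $\D g=\D\xi\,\D h$ so that it projects to $\D x$. We take
\[
\cA=C_c(X),\qquad\cR f(gH)=\int_Hf(ghx_0)\,\D h,
\]
dropping the brackets from the action. Then $\cR f\in C_c(\Xi)$ and $\cH=L^2(X)$. In cases (S) and (T), the limit set of $H$ is the set of accumulation points of an orbit in the boundary $\partial X$. It does not depend on the orbit.

\begin{teo}\label{thm:twopoint}
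\begin{enumerate}[label=(\roman*)]
\item In cases {\rm(S)} and {\rm(T)}, $\cR$ is unitarizable whenever the limit set of $H$ is not all of $\partial X$.
\item In case {\rm(S)}, let $H$ be either non-discrete, or discrete and geometrically finite. Then $\cR$ is unitarizable if and only if $\Xi$ is not compact.
\item In case {\rm(E)}, $\cR$ is unitarizable if and only if $\Xi$ is not compact.
\end{enumerate}
\end{teo}

We first reduce the problem to radial, that is $K$-invariant, functions. A nonzero closed invariant subspace of $L^2(X)$ contains a continuous function that does not vanish at $x_0$, and hence also its nonzero average over $K$. Averaging an approximating sequence over $K$ as well, we see that \emph{it suffices to verify \eqref{eq:crit} for radial $f_n\in C_c(X)$}.

We identify an $H$-invariant function $F$ on $X$ with the $K$-invariant function $gH\mapsto F(g^{-1}x_0)$ on $\Xi$, and we write $L^2(H\backslash X)$ for the space of $K$-fixed vectors of $\hat\pi$. Put $Pu(x)=\int_Hu(hx)\,\D h$. By Weil's formula,
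\begin{equation}\label{eq:weil}
\int_{\Xi}F\,Pu\,\D\xi=\int_XFu\,\D x.
\end{equation}
Let $f\in C_c(X)$ be radial. Since $f(gx_0)=f(g^{-1}x_0)$, we have $\cR f=Pf$. The operator $\hat\pi(f)=\int_Gf(gx_0)\hat\pi(g)\,\D g$ acts on $L^2(H\backslash X)$ as the convolution $F\mapsto F*f$ on $X$. Convolution of radial functions is commutative.

We recall some harmonic analysis in cases (S) and (T), see \cite[Chapter~III]{helgason94} and \cite{cms}. Let $2\rho$ be the exponential rate of volume growth of $X$. Put
\[
\text{(S)}\quad\cL=-\Delta-\rho^2,\quad J=(0,\infty);\qquad\quad\text{(T)}\quad\cL u(x)=q^{-1/2}\sum_{y\sim x}u(y),\quad J=(-2,2).
\]
We parametrize spherical functions by their $\cL$-eigenvalue $\zeta$, and write $\hat f(\zeta)$ for the spherical transform. It maps the radial functions of $L^2(X)$ unitarily onto $L^2$ of a measure equivalent to Lebesgue measure on $J$. The hermitian characters of the algebra of radial integrable functions are of the form $f\mapsto\hat f(\zeta)$ with $\zeta$ real. By the spectral theorem there is therefore a self-adjoint operator $T$ on $L^2(H\backslash X)$ such that $\hat\pi(f)=\hat f(T)$ for radial $f\in C_c(X)$.

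In case (T) we have $T=\cL$. In case (S), $TF=\cL F$ whenever $F$ is smooth and $F,\cL F\in L^2(H\backslash X)$. Indeed $T\hat f(T)F=F*\cL f=\hat f(T)\cL F$ for smooth radial $f$, and we may let $f$ run through an approximate identity.

The next lemma replaces Schur's lemma. It says that \eqref{eq:crit} follows from the existence of one wave that has nonzero radial part and never reaches $x_0$ in positive time.

\begin{lem}\label{lem:wave}
Let $(F_t)_{t\ge0}$ be a bounded family in $L^2(H\backslash X)$, with $t$ real in case {\rm(S)} and integer in case {\rm(T)}. Suppose that:
\begin{enumerate}[label={\rm(W\arabic*)}]
\item\label{W1} in case {\rm(S)}, $t\mapsto F_t$ has two bounded continuous derivatives and $F_t''=-TF_t$; in case {\rm(T)}, $F_{t+1}+F_{t-1}=TF_t$ for $t\geq1$;
\item\label{W2} every $F_t$ vanishes on the open unit ball about $x_0$;
\item\label{W3} $\scal{F_0}{\cR f}\neq0$ for some radial $f\in C_c(X)$.
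\end{enumerate}
Then $\cR$ is unitarizable.
\end{lem}
\begin{proof}
Suppose not. Then there are radial $f_n\in C_c(X)$ that converge in $L^2(X)$ to a nonzero limit, with $\cR f_n\to0$. Let $f_0\in C_c(X)$ be radial and supported in the open unit ball. Put $v=\cR f_0$, and let $\nu_v$ be the spectral measure of $v$ for $T$. We have
\[
\hat f_n(T)v=\cR(f_n*f_0)=\hat\pi(f_0)\cR f_n\to0.
\]
Along a subsequence, $\hat f_n\to0$ almost everywhere for $\nu_v$, while $\hat f_n$ converges Lebesgue almost everywhere on $J$ to a nonzero function. So there is a Borel set $E\subseteq J$ of positive Lebesgue measure with $\nu_v(E)=0$.

Let $\zeta\in\C\setminus\R$. In case (S) write $\zeta=z^2$ with $\operatorname{Im}z>0$. In case (T) write $\zeta=z+z^{-1}$ with $|z|<1$. Integrating or summing by parts, \ref{W1} gives respectively
\[
(T-\zeta)\int_0^\infty e^{izt}F_t\,\D t=F_0'-izF_0,\qquad(T-\zeta)\sum_{t\geq1}z^tF_t=zF_0-F_1.
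\]
Put $F^\sharp=-iF_0'$ in case (S) and $F^\sharp=F_1$ in case (T), and define
\[
C_0(\zeta)=\scal{(T-\zeta)^{-1}F_0}{v},\qquad C_1(\zeta)=\scal{(T-\zeta)^{-1}F^\sharp}{v}.
\]
By \ref{W2} and \eqref{eq:weil}, $\scal{F_t}{v}=0$ for all $t\geq0$. Therefore
\begin{equation}\label{eq:key}
C_1(\zeta)=z(\zeta)\,C_0(\zeta),\qquad\zeta\in\C\setminus\R.
\end{equation}

Both $C_0$ and $C_1$ are Cauchy transforms of finite measures that are absolutely continuous with respect to $\nu_v$. By \ref{C1}, at almost every point of $E$ each of them has the same limit from above and from below. On the other hand, the two limits of $z(\zeta)$ are different at every point of $J$. So \eqref{eq:key} forces both limits of $C_0$ to vanish almost everywhere on $E$. By \ref{C2}, $C_0=0$ on both half-planes, and the measure defining it is zero. Hence
\[
\scal{F_0}{\cR(f*f_0)}=\scal{F_0}{\hat f(T)v}=0
\]
for all radial $f\in C_c(X)$. Letting $f_0$ run through an approximate identity contradicts \ref{W3}.
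\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twopoint}(i)]
For $x,y\in X$ and $p\in\partial X$ put
\begin{align*}
\tau(x,p)&=\lim_{y\to p}\bigl(\dist(x_0,y)-\dist(x,y)\bigr),\\
(x|y)&=\tfrac12\bigl(\dist(x_0,x)+\dist(x_0,y)-\dist(x,y)\bigr).
\end{align*}
The function $\tau(\cdot,p)$ is $1$-Lipschitz, and $(x|p)=\frac12(\dist(x_0,x)+\tau(x,p))\geq\tau(x,p)$. Since $X$ is Gromov hyperbolic, $(x|p)\geq\min\{(x|y),(y|p)\}-\delta$ for some $\delta\ge0$.

\emph{Step 1: a region where $P$ is bounded.} Choose a nonempty open $\Omega\subseteq\partial X$ whose closure misses the limit set. By compactness there is $c$ such that $(hx_0|p)\leq c$ for all $h\in H$ and $p\in\Omega$. Put
\[
t_0=\sup\{\tau(hx_0,p):h\in H,\ p\in\Omega\}\leq c.
\]
Fix an integer $t_1>c+\delta+1$, and let $V=\{x:\tau(x,p)\geq t_1\text{ for some }p\in\Omega\}$. By the hyperbolicity inequality, $(x|hx_0)\leq c+\delta$ for all $x\in V$ and $h\in H$. We also have the identity
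\[
\dist(x_0,hx_0)=(x|h^{-1}x_0)+(hx|hx_0).
\]
It shows that $\{h:hx\in V\}$ is relatively compact, locally uniformly in $x$. It also shows that $hV\cap V\neq\emptyset$ only for $h$ in the compact set $H_1=\{h\in H:\dist(x_0,hx_0)\leq2c+2\delta\}$. Thus $\{h:hx\in V\}$ lies in a right translate of $H_1$. Let $|H_1|$ be the Haar measure of $H_1$. If $u$ vanishes outside $V$, then $|Pu|^2\leq|H_1|\,P(|u|^2)$ by the Cauchy--Schwarz inequality, and \eqref{eq:weil} gives
\begin{equation}\label{eq:P}
\|Pu\|^2\leq|H_1|\,\|u\|^2.
\end{equation}

\emph{Step 2: the waves.} Let $\D p$ be the $K$-invariant probability measure on $\partial X$. For $\varphi\in C_c^\infty(\R)$ in case (S), or $\varphi$ finitely supported on $\Z$ in case (T), put
\[
u_\varphi(x)=\int_\Omega e^{\rho\tau(x,p)}\varphi(\tau(x,p))\,\D p,\qquad\varphi^\vee(\lambda)=\int\varphi(t)e^{i\lambda t}\,\D t.
\]
In case (T) the last integral is a sum and $\lambda$ ranges over $[-\pi,\pi]$. The function $e^{(\rho\pm i\lambda)\tau(\cdot,p)}$ is an eigenfunction of $\cL$, with eigenvalue $\lambda^2$ in case (S) and $2\cos\lambda$ in case (T). Hence, respectively,
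\begin{equation}\label{eq:Lu}
\cL u_\varphi=-u_{\varphi''},\qquad\cL u_\varphi=u_{\varphi(\cdot+1)}+u_{\varphi(\cdot-1)}.
\end{equation}
For $f\in C_c(X)$ let $\tilde f(\lambda,p)=\int_Xf(x)e^{(\rho-i\lambda)\tau(x,p)}\D x$. The Plancherel formula of $X$ states that $\|f\|^2$ is a constant multiple of $\iint|\tilde f(\lambda,p)|^2|\mathbf c(\lambda)|^{-2}\D\lambda\,\D p$. Here $|\mathbf c(\lambda)|\leq C(1+|\lambda|^{-1})$ in case (S), and $|\mathbf c(\lambda)|\leq C|\sin\lambda|^{-1}$ in case (T). By Fourier inversion, $\int_Xfu_\varphi\,\D x=\frac1{2\pi}\int_\Omega\int\varphi^\vee\tilde f\,\D\lambda\,\D p$. Therefore
\begin{equation}\label{eq:uphi}
\|u_\varphi\|^2\leq C\int|\varphi^\vee(\lambda)\mathbf c(\lambda)|^2\,\D\lambda.
\end{equation}

Now fix a real $\varphi$ supported in $[t_1,t_1+2]$. In case (S) take it positive on $(t_1,t_1+1)$ and with integral zero. In case (T) take $\varphi=1_{\{t_1\}}-1_{\{t_1+2\}}$. Then $\varphi^\vee\mathbf c$ is bounded, and rapidly decreasing in case (S). Put
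\[
F_t=Pu_{\varphi(\cdot-t)},\qquad t\geq0.
\]
Each $u_{\varphi(\cdot-t)}$ vanishes outside $V$, and translating $\varphi$ by $t$ multiplies $\varphi^\vee$ by $e^{i\lambda t}$. By \eqref{eq:P} and \eqref{eq:uphi}, the family $(F_t)$ is bounded, and in case (S) it is smooth in $t$ with bounded derivatives. By Step 1 we may apply $\cL$ under the integral defining $P$, so \eqref{eq:Lu} gives \ref{W1}.

\emph{Step 3: support and positivity.} For $h\in H$ and $p\in\Omega$ we have $\tau(hx,p)\leq t_0+\dist(x_0,x)$. Since $t_1>t_0+1$, this gives \ref{W2}. Let $B$ be the open ball about $x_0$ of radius $r=t_1+1-t_0$. For $x\in B$ we have $\tau(hx,p)<t_1+1$, so the integrand $e^{\rho\tau(hx,p)}\varphi(\tau(hx,p))$ of $F_0(x)$ is nonnegative on $H\times\Omega\times B$. It is continuous, and it is positive somewhere. To see this, choose $h,p$ with $\tau(hx_0,p)>t_0-\frac14$, and let $hx$ lie on the ray from $hx_0$ to $p$, at distance $r-\frac12$ in case (S) and $r-1$ in case (T). Hence $\scal{F_0}{\cR f}=\int_XF_0f\,\D x>0$ for any radial $f\in C_c(X)$ that is positive on $B$ and zero elsewhere. This is \ref{W3}, and Lemma~\ref{lem:wave} applies.
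\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twopoint}(ii)]
If $\Xi$ is compact, then $\hat\pi(f)$ has a continuous kernel and is a compact operator for every radial $f\in C_c(X)$. If $\cQ$ existed, $\pi(f)=\cQ^*\hat\pi(f)\cQ$ would be compact too. But on radial functions $\pi(f)$ is multiplication by $\hat f$ on a space without atoms, which is not compact for $f\neq0$. From now on let $\Xi$ be noncompact.

\emph{Non-discrete $H$.} We show that (i) applies. The Lie algebra $\mathfrak g$ is simple and $0\neq\mathfrak h\neq\mathfrak g$. So $H$ lies in a real algebraic subgroup of smaller dimension than $G$, the normalizer of $\mathfrak h$. If this subgroup is reductive, it is stable under a Cartan involution \cite{mostow}. It then preserves a proper totally geodesic submanifold, whose boundary contains the limit set of $H$. If it is not reductive, it lies in a proper parabolic subgroup $MAN$ \cite{bt}.

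So let $H\subseteq MAN$. If $H\subseteq MN$, its orbits lie in horospheres and the limit set has at most one point. Otherwise, after a conjugation, $H$ contains an element $g=ma\in MA$ such that ${\rm Ad}(g)$ expands $\mathfrak n$. On $\mathfrak m+\mathfrak a$ the eigenvalues of ${\rm Ad}(g)$ have modulus one. Since $H$ is unimodular, it follows that $\mathfrak h\subseteq\mathfrak m+\mathfrak a$. Let $nl\in H$, with $n\in N$ and $l\in MA$. Along a sequence $j\to\infty$ with $m^j\to e$ we have $g^{-j}nlg^j\to l$, so $l$ and $n$ belong to $H$. The elements $g^{-j}ng^j\in H\cap N$ tend to $e$, so they eventually lie in the identity component of $H$, which is contained in $MA$. Thus $n=e$. Hence $H\subseteq MA$, and the limit set has at most two points.

\emph{Geometrically finite $H$.} By (i) we may assume that the limit set is $\partial X$. The convex core is then all of $H\backslash X$ and has finite volume \cite{bowditch}, so $H$ is a non-uniform lattice. By \cite{gr} it has a cusp. That is, there are $p\in\partial X$ and $t_*\in\R$ such that the stabilizer $H_p$ preserves each horosphere centred at $p$ and acts cocompactly on it, and the horoball $\{\tau(\cdot,p)>t_*\}$ is disjoint from its images under $H\setminus H_p$. In particular $t_0=\sup_h\tau(hx_0,p)$ is finite. Take $t_1>\max\{t_*,t_0+1\}$ and $\varphi$ as in Step 2, and put
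\[
F_t(x)=\sum_{h\in H_p\backslash H}e^{\rho\tau(hx,p)}\varphi(\tau(hx,p)-t),\qquad t\ge0.
\]
At each $x$ at most one term is nonzero. The volume element of the cusp is a multiple of $e^{-2\rho\tau}\D\tau$, so $\varphi(\cdot-t)\mapsto F_t$ is the restriction of a multiple of an isometry from $L^2(t_1,\infty)$. As in \eqref{eq:Lu} we obtain \ref{W1}. Step 3 applies without change and gives \ref{W2} and \ref{W3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twopoint}(iii)]
Compact $\Xi$ is excluded as in (ii). Let $\Xi$ be noncompact, and let $Y$ be an $H$-invariant affine subspace of least dimension.

We first recall why $H$ acts cocompactly on $Y$. Suppose not, and fix an orbit $O=Hy_0\subseteq Y$. There are points of $Y$ arbitrarily far from $O$, and after moving them by $H$ their nearest point in $O$ is $y_0$. In the limit, $O$ lies in a half-space of $Y$. So the convex cone $C$ of vectors $v$ parallel to $Y$ with $\sup_{y\in O}v\cdot y<\infty$ is nonzero. It is invariant under the linear parts of $H$, and by averaging they fix some $v$ in its relative interior. Then $h\mapsto v\cdot(hy_0-y_0)$ is a homomorphism which is bounded above, hence zero. So $-v\in C$, and $C$ is a subspace. The orbit $O$ is therefore bounded modulo $C^\perp$, and $H$ fixes a point in the corresponding quotient of $Y$. This contradicts the minimality of $Y$.

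Since $\Xi$ is not compact, $Y\neq X$. Write $X=Y\times\R^n$ orthogonally, with $n\geq1$ and $x=(x',x'')$. For radial $\psi\in\cS(\R^n)$, the function $F(x)=\psi(x'')$ is $H$-invariant. Choose $0\le\theta\in C_c(Y)$ with $\int_H\theta(hx')\,\D h\geq1$ on $Y$. By \eqref{eq:weil}, $\|F\|^2\leq\int_X\theta(x')|F(x)|^2\D x=c\|\psi\|^2$, where $c=\int_Y\theta$.

Let $f\in C_c(X)$ be radial about $x_0$, and write $\cF f(\omega)=e^{-2\pi i\omega\cdot x_0}\hat f(|\omega|)$. Then
\[
\scal{\cR f}{F}=\int_Xf(x)\overline{\psi(x'')}\,\D x=\int_{\R^n}\hat f(|\eta|)\,j(|\eta|)\,\overline{\cF\psi(\eta)}\,\D\eta,
\]
where $j(s)$ is the mean of $e^{-2\pi i\eta\cdot x_0''}$ over the sphere $|\eta|=s$. Taking the supremum over $\psi$,
\[
\int_{\R^n}|\hat f(|\eta|)\,j(|\eta|)|^2\,\D\eta\leq c\,\|\cR f\|^2.
\]
The function $j$ is analytic and $j(0)=1$, so $j\neq0$ almost everywhere. This proves \eqref{eq:crit} for radial functions.
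\end{proof}

\begin{exc}
By Theorem~\ref{thm:twopoint}, the hyperplane transform on $\mathbb H^n$ is unitarizable for all $n\geq2$. We show that it is not closable if $n\geq4$. The $H$-invariant functions are the functions of the distance $r$ to the hyperplane. The measure is a multiple of $(\cosh r)^{n-1}\D r$, and $\Delta=\partial_r^2+(n-1)\tanh r\,\partial_r$ on such functions. The function $u=(\cosh r)^{2-n}$ satisfies $\Delta u=(2-n)u$, and it lies in $L^2(H\backslash X)$ when $n\geq4$. It is thus an eigenvector of all the $\hat\pi(f)$ with $f$ radial. There is no such radial vector in $L^2(X)$, so $\cQ^*u=0$. But $u>0$, so $u$ is not orthogonal to $\cK$. Hence $\ran\cQ\neq\cK$, and $\cM\neq\{0\}$ by Theorem~\ref{thm:general}.
\end{exc}

\section{Inversion of the Radon transform}

Let $\cR$ be unitarizable. If $F\in\dom\cI$, then $\scal{\cR f}{\cI F}=\scal{\cQ f}{F}$ for all $f\in\cA$. Hence
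\begin{equation}\label{eq:back}
\cI F\in\dom\cR^*,\qquad\cR^*\cI F=\cQ^*F.
\end{equation}
This leads to a filtered back-projection formula that requires nothing of $\pi$.

For a wavelet formula, call a finite or countable family $(\psi_l)$ in $\cH$ \emph{admissible} if
\[
\sum_l\int_G|\scal{f}{\pi(g)\psi_l}|^2\,\D g=\|f\|^2,\qquad f\in\cH.
\]
In Section~\ref{sec:two}, any radial family with $\sum_l|\hat\psi_l|^2=1$ is admissible. The formula of \cite{abdd18} uses a single admissible vector $\psi$ and requires $\cQ\psi\in\dom\cI$. We remove this condition by smoothing. The operator $\cQ^*\cI\cQ$ is positive, self-adjoint and injective. Let $B$ be its logarithm, and put
\[
\psi_{l,j}=\frac{B^je^{-B^2/2}}{\sqrt{j!}}\,\psi_l,\qquad\Psi_{l,j}=\cI\cQ\psi_{l,j},\qquad j\geq0.
\]
The vectors $\Psi_{l,j}$ are defined because $\psi_{l,j}\in\dom e^B$.

\begin{teo}\label{thm:inversion}
Let $\cR$ be unitarizable and $f\in\cA$.
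\begin{enumerate}[label=(\roman*)]
\item In norm, $f=\lim_{n\to\infty}\cR^*\,\cI^2\,1_{[0,n]}(\cI)\,\cR f$.
\item If $(\psi_l)$ is admissible, then, with weak convergence,
\[
f=\sum_{l,j}\int_G\chi(g)\scal{\cR f}{\hat\pi(g)\Psi_{l,j}}\,\pi(g)\psi_{l,j}\,\D g.
\]
\end{enumerate}
\end{teo}
\begin{proof}
(i) Apply \eqref{eq:back} to $F=1_{[0,n]}(\cI)\cQ f$, and let $n\to\infty$.

(ii) Let $N$ be the standard Gaussian measure on $\R$ and $(p_j)$ its orthonormal basis of Hermite polynomials. Then $\int e^{its}p_j(t)\,\D N(t)=(is)^je^{-s^2/2}/\sqrt{j!}$. By the spectral theorem and Parseval's identity,
\[
\sum_j|\scal{u}{\psi_{l,j}}|^2=\int_\R|\scal{u}{e^{itB}\psi_l}|^2\,\D N(t),\qquad u\in\cH.
\]
Semi-invariance gives $\pi(g)e^{itB}=\chi(g)^{-it}e^{itB}\pi(g)$, so $(e^{itB}\psi_l)_l$ is admissible for each $t$. Replace $u$ by $\pi(g)^{-1}u$, integrate over $G$ and sum over $l$. It follows that $(\psi_{l,j})$ is admissible. Polarization now gives the formula, because $\cI\hat\pi(g)=\chi(g)\hat\pi(g)\cI$ and hence
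\[
\scal{f}{\pi(g)\psi_{l,j}}=\scal{\cI\cR f}{\hat\pi(g)\cQ\psi_{l,j}}=\chi(g)\scal{\cR f}{\hat\pi(g)\Psi_{l,j}}.\qedhere
\]
\end{proof}

\section{Examples}

\subsection{Hyperboloids and the Poincar\'e group}
Let $K={\rm SO}_0(1,2)$ preserve the form $\mathsf q(x)=x_1^2-x_2^2-x_3^2$ on $\R^3$, and let $H\subseteq\R^3\rtimes K$ be the stabilizer of a point $y$ with $\mathsf q(y)=\pm1$. Then $\Xi=\R^3$, $\hat\xi_0=y-Ky$, $L=\{0\}$ and $K_0=K$. All characters are trivial and both representations are reducible. The Fourier transform of the invariant measure on $Ky$ is an invariant solution of a Klein--Gordon equation, so it is smooth off the cone $\mathsf q=0$. Hence $U\supseteq\{\mathsf q\neq0\}$ and $\cH=L^2(\R^3)$.

If $\mathsf q(y)=1$, the orbit is one sheet of a two-sheeted hyperboloid and \ref{B3} holds. By Theorem~\ref{thm:affine}(ii) and (iv), $\cR$ is unitarizable and $\cQ$ is unitary.

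If $\mathsf q(y)=-1$, then $Ky$ is the one-sheeted hyperboloid. It is ruled by the null lines $s\mapsto(s,\cos\theta-s\sin\theta,\sin\theta+s\cos\theta)$, and its invariant measure is $\D s\,\D\theta$. No $\omega$ with $\mathsf q(\omega)>0$ is orthogonal to one of these lines. So $\cR f=0$ whenever $\cF f\in C_c^\infty(\{\mathsf q>0\})$, and $\cR$ is not unitarizable. It is closable by Theorem~\ref{thm:affine}(iii). Thus irreducibility cannot simply be deleted from the theorem of \cite{abdd18}, and \ref{B3} cannot be deleted from Theorem~\ref{thm:affine}(ii).

\subsection{The spherical means Radon transform}
Let $G$ be the similitude group of the plane, and $\Xi=\R^2\times(0,\infty)$ the space of circles with the measure $r^{-s}\D c\,\D r$, where $0<s<1$. By the computation in \cite[\S5.2]{abdd18}, $\|\cR f\|^2$ is a multiple of $\int|\cF f(\omega)|^2|\omega|^{s-1}\D\omega$, so $\cA=\cS(\R^2)$. Here $L=\{0\}$, $K_0={\rm SO}(2)$, $D$ is the group of dilations and $\Phi(r,\eta)=\eta/r$. By Theorem~\ref{thm:affine}, $\cR$ is unitarizable but $\cQ$ is not onto. This corrects the statement in \cite[\S5.2]{abdd18} that $\hat\pi$ is irreducible and $\cQ$ unitary. One can also check directly that, after a Fourier transform in $c$, multiplication by any bounded function of $r|\omega|$ commutes with $\hat\pi$.

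\subsection{Rank one spaces and trees}
On the real, complex, quaternionic and octonionic hyperbolic spaces, Theorem~\ref{thm:twopoint} applies at once to horospheres, geodesics, proper totally geodesic submanifolds and spheres of a fixed radius. For a lattice $H$, the transform is the Poincar\'e series $\sum_{h\in H}f(ghx_0)$, and it is unitarizable exactly when $H$ is not cocompact. On trees the theorem applies to horocycles and to geodesics.

On trees, noncompactness of $\Xi$ is not enough. The lamplighter group has a $4$-regular Cayley graph whose adjacency operator has pure point spectrum \cite{gz}. Let $H$ be the fundamental group of this graph, acting on its universal cover $X$. Then $\Xi$ is not compact, and $L^2(H\backslash X)$ is spanned by eigenvectors of $T$. As in Example~\ref{ex:hyp}, the adjoint of an intertwining isometry would vanish on all of them, and hence on the image of every radial function. So $\cR$ is not unitarizable.

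\end{document}
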